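# Reversibility at Arbitrarily Slow Driving in Nearly Integrable Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slow processes are well understood in integrable and in ergodic systems, but not in systems with a mixed phase space. Recent simulations of two degenerate oscillators found that a cyclic ramp which breaks integrability leaves energy fluctuations that do not decay with the ramp time. This plateau was attributed to effects beyond Schrieffer–Wolff perturbation theory. That theory cannot bound the plateau, because it controls only exponentially long times. We prove that the mean square work of a cycle of small amplitude $b$ is at most of order $b^2\tau^{-8}+e^{-c/b}$, for all ramp times $\tau\ge1$ and all waiting times. The bound holds for the simulated model and for an open dense set of analytic perturbations, starting from an exponentially thin energy shell. A polynomial counterdiabatic term removes the first contribution at any speed. Finally, we show that the exponential law is optimal within this class. Without a twist condition it fails, and the plateau can be of order $b^2$.

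## I. Introduction

Whether a slow process can be undone is one of the oldest questions connecting mechanics with thermodynamics. It has classical answers in two limits. An integrable system keeps its actions as long as it avoids separatrices and resonances [1]. An ergodic system keeps the volume enclosed by its energy surface [2,3].

Most systems lie between these limits. Driving then sweeps trajectories through resonance islands and chaotic layers, and slowing down need not help. This was observed in the standard map [4] and has been studied as probabilistic hysteresis [5,6] and in mushroom billiards [7]. For mixed phase spaces, these works rely on numerics or on an assumed description of the chaotic motion.

Banerjee, Khamnei, Polkovnikov and Morawetz [8] examined the problem for two oscillators of equal frequency. They found numerically that the energy variance after a cyclic ramp saturates as the ramp slows. Since the Schrieffer–Wolff (SW) transformation supplies a charge conserved to every order, they argued that the plateau is non-perturbative.

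The rigorous results known to us do not reach this plateau. Normal forms conserve such charges for exponentially long times [9–11], so they give an error $\tau e^{-c/b}$, which diverges in the slow limit. Two-frequency averaging theorems send the non-integrable part of the dynamics to zero together with the driving rate [1,12]. KAM theory gives perpetual stability [13] and bounds the volume of the gaps between tori [14–16]. However, it applies at a fixed coupling, and driven trajectories cross the tori.

In this work we bound the irreversibility uniformly in time, with no assumption about the motion in the gaps. We use the KAM tori to turn the approximate SW charge into an *exact* first integral. It is familiar that a Cantor family of tori [17] gives integrals that are constant across the gaps. Our contribution is a global integral whose derivative with respect to the coupling is exponentially close, in the mean, to that of the SW charge. We then treat counterdiabatic (CD) driving and give lower bounds.

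## II. Reversibility & Weakly Broken Integrability

Let $z=(x,y,p_x,p_y)$, $a_x=(x+ip_x)/\sqrt2$ and $n_x=|a_x|^2$, and likewise for $y$. We consider

$$H_\beta=N+\beta V,\qquad N=n_x+n_y. \tag{1}$$

The perturbation is real analytic, and $\|V\|<\infty$ is its supremum on a fixed complex tube around the sphere $N=1$. The non-integrable model $H_{\rm NI}$ of Ref. [8] has $V=x^2y^2/2$. The positive constants $c$ and $C$ may change from line to line.

A cycle consists of a ramp $\beta=bB(t/\tau_1)$, a wait at $\beta=b$, and the reversed ramp with duration $\tau_2$. The shape $B\in C^{m+1}[0,1]$ increases strictly from 0 to 1. We say that it has order $m\ge1$ if $B',\dots,B^{(m-1)}$ vanish at both ends. The shape $\sin^2[\frac\pi2\sin^2(\frac{\pi s}2)]$ used in Ref. [8] has order 4.

The initial ensemble is uniform on the shell $|N-1|\le w$. We measure irreversibility by the mean square of the work $W=N_{\rm final}-N_{\rm initial}$. At a sharp initial energy, this bounds the final energy variance. Since $dH/dt=\dot\beta V$, we always have $|W|\le2b\|V\|$, and trajectories stay within $O(b)$ of the shell.

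Write $\bar f$ for the average of $f$ over the $2\pi$-periodic flow of $N$. The orbits with $N=1$ form a sphere of symplectic area $2\pi$, with coordinates $\sigma_1+i\sigma_2=2a_x^*a_y$ and $\sigma_3=n_x-n_y$. On this sphere $\bar V$ is a Hamiltonian with one degree of freedom. Let $T(u)$ be the period along a family of its closed level curves $\bar V=u$. We call $V$ **twisting** if:

1. all critical points of $\bar V$ on the sphere are nondegenerate;
2. on each family, $T'$ has only simple zeros and does not vanish at a center.

The model $H_{\rm NI}$ is twisting. It has $\bar V=(3\sigma_1^2+\sigma_2^2)/16$, whose six critical points are nondegenerate. In terms of an azimuth $\phi$, its regular level curves are

$$(1-\sigma_3^2)(1+2\cos^2\phi)=16u\quad\text{or}\quad(1-\sigma_1^2)(2+\sin^2\phi)=3-16u .$$

Write either equation as $(1-\sigma^2)\gamma(\phi)=\eta$. The enclosed area $\frac12\int(1-\sqrt{1-\eta/\gamma})\,d\phi$ has a positive second derivative in $\eta$, so $T'$ never vanishes.

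Twisting perturbations are also dense. Adding a generic small linear function of the $\sigma_i$ gives condition 1. Replacing $\bar V$ by $(e^{t\bar V}-1)/t$ then multiplies $T$ by $e^{-tu}$. By Sard's theorem applied to $T'/T$, condition 2 holds for almost every $t$.

**Theorem 1.** *Let $V_*$ be twisting, and fix a shape of order $m$. There are $c,C,b_0,w_0>0$ and a neighborhood of $V_*$ such that, for every $V$ in that neighborhood,*

$$\langle W^2\rangle\le C\left(b^2\tau^{-2m}+w^{-1}e^{-c/b}\right) \tag{2}$$

*for all $b\le b_0$, $w\le w_0$ and $\tau_1,\tau_2\ge\tau\ge1$, and for every waiting time.*

The factor $1/w$ is harmless even for an exponentially thin shell, such as $w=e^{-c/(4b)}$.

The proof starts from the optimally truncated SW transformation $\Phi_\beta$ of Appendix A. This canonical map satisfies $\Phi_0=\mathrm{id}$ and

$$K\equiv H_\beta\circ\Phi_\beta=N+\beta Y+R,\qquad \{N,Y\}=0,\qquad Y=\bar V+O(b),\qquad |R|\le e^{-c_1/b}. \tag{3}$$

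The SW charge $\tilde N=N\circ\Phi_\beta^{-1}$ is conserved only up to the remainder $R$. The main step removes this defect.

**Proposition.** *In the setting of Theorem 1, there are $r>0$, independent of $b$, and a Lipschitz function $\hat N(z,\beta)$ on $\{|N-1|\le r\}\times[0,b]$ with the following properties. For every fixed $\beta$ it is exactly conserved by $H_\beta$. It equals $N$ at $\beta=0$. The difference $D=\hat N-\tilde N$ satisfies*

$$\|D\|_*\equiv\sup|D|+\int|\nabla_{z,\beta}D|\,dz\,d\beta\le e^{-c/b}. \tag{4}$$

We prove the Proposition in Appendices B–D.

*Proof of Theorem 1.* Take $b_0$ and $w_0$ small enough that trajectories stay in $|N-1|\le r$. The map $(z(0),t)\mapsto(z(t),t)$ is a $C^1$ diffeomorphism, so the chain rule for $\hat N$ holds almost everywhere. Since $\{\hat N,H_\beta\}=0$,

$$W=\int\dot\beta\,\partial_\beta\tilde N\,dt+\int\dot\beta\,\partial_\beta D\,dt\equiv W_1+W_2. \tag{5}$$

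The first integrand oscillates, and Appendix E shows that $|W_1|\le C(b\tau^{-m}+e^{-c/b})$ on every trajectory. By Liouville's theorem, the density of the ensemble never exceeds $C/w$. Each value of $\beta$ is traversed twice, so

$$\langle|W_2|\rangle\le\frac{2C}{w}\int|\partial_\beta D|\,dz\,d\beta\le\frac{2C}{w}e^{-c/b}. \tag{6}$$

This estimate does not involve the duration. Finally, $W_2=W-W_1$ is bounded, so $\langle W_2^2\rangle\le C\langle|W_2|\rangle$. ∎

Two consequences bear on the simulations of Ref. [8].

First, for $H_{\rm NI}$ the rescaling $z\to z/\sqrt E$ maps energy $E$ and amplitude $b$ to energy 1 and amplitude $bE$. Let $\mathcal W(b)$ be the mean square work on the exact shell $N=1$. Then Eq. (2) with $w=w_0$ gives

$$\int_{|E-1|\le w_0}\mathcal W(bE)\,dE\le C\left(b^2\tau^{-8}+e^{-c/b}\right).$$

By Fatou's lemma and Markov's inequality, the exact microcanonical plateau $\liminf_{\tau\to\infty}\mathcal W$ is exponentially small for all but an exponentially small fraction of amplitudes.

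Second, the whole distribution follows SW theory. Take $w=e^{-c/(4b)}$ and let $\tau\to\infty$. Applying the proof to the forward ramp shows that all but a fraction $O(w)$ of the ensemble ends in $|\tilde N-1|\le w+Cw^2$. The evolved ensemble is uniform on a set with the same volume as $\{|\tilde N-1|\le w\}$. It is therefore within $O(w)$, in total variation, of the uniform distribution on that dressed shell. In particular, the energy variance $7b^2/2880+O(b^3)$, computed in Ref. [8] within the SW approximation, holds for the true dynamics in the infinitely slow limit. By the same argument, the full cycle returns the distribution to within $O(w)$ of the initial one.

## III. Removing Finite-Rate Losses with Local CD Driving

The SW generator is a natural approximate gauge potential [18]. Let $A$ generate $\Phi_\beta$ as $\beta$ varies, so that $\partial_\beta\tilde N+\{\tilde N,A\}=0$. Let $A^{(n)}$ be its Taylor polynomial in $\beta$ of degree $n=\lceil1/b\rceil$. If $V$ is a polynomial, then $A^{(n)}$ is a polynomial in $z$ of degree $O(1/b)$, because its coefficients are built from $V$ by brackets and integrals along the linear flow of $N$.

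**Corollary.** *In the setting of Theorem 1, evolution under $H_\beta+\dot\beta A^{(n)}$ gives $\langle W^2\rangle\le Cw^{-1}e^{-c/b}$ for all $\tau_1,\tau_2>0$ and all waiting times.*

*Proof.* The energy still changes by only $O(b)$. Now

$$\frac{d\hat N}{dt}=\dot\beta\left(\partial_\beta D+\{D,A^{(n)}\}+\{\tilde N,A^{(n)}-A\}\right).$$

The last term is $O(2^{-n})$, since $A$ is holomorphic and bounded for $|\beta|<2b$. The other two terms are estimated as in Eq. (6). ∎

## IV. Irreversibility in the Infinitely Slow Limit

We next ask whether the exponential in Eq. (2) can be improved and whether twist is needed. As in Ref. [8], we randomize the wait. Let $\langle W^2\rangle_\infty$ be the limit of the average over waiting times in $[0,t_w]$ as $t_w\to\infty$, and define

$$\Pi=\liminf_{\tau_1\to\infty}\,\liminf_{\tau_2\to\infty}\,\langle W^2\rangle_\infty .$$

**Theorem 2.** *Let $V_*$ be $n_y+n_y^2/2$ or $n_y$. For every small $b$ there is a polynomial $V_b$ with $\|V_b-V_*\|\le Cb$ such that, for $4b\le w\le1/100$,*

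$$\Pi\ge e^{-C/b}\quad\text{if }V_*=n_y+n_y^2/2,\qquad\qquad \Pi\ge c\,b^2\quad\text{if }V_*=n_y. \tag{7}$$

*In both cases $N+\beta V_b$ is integrable for every $\beta$.*

The proof, given in Appendix F, uses the classical mechanism of capture into resonance [19,20].

The first $V_*$ has $T=2\pi/(1+n_y)$ and is twisting. Over a small neighborhood of it, the largest plateau therefore lies between $e^{-C/b}$ and $e^{-c/b}$. Thus only the constant in the exponent of Eq. (2) can be improved.

The second $V_*$ has constant period, and the plateau reaches the largest order allowed by $|W|\le2b\|V\|$. Yet Eq. (3) and Appendix E use no twist. They show that the loss is exponentially small when both ramps and the wait last about $e^{c_1/(2b)}$. The loss then rises to order $b^2$ for still slower cycles. This is a rigorous instance of the anti-adiabatic behavior seen in Ref. [8]. It also shows that conservation of the SW charge to all orders does not by itself make the plateau small.

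## V. Conclusion

We have bounded the irreversibility of a system with mixed phase space uniformly in the duration of the process. For two degenerate oscillators with twist, any plateau is exponentially small in the inverse amplitude, and this law is optimal in the worst case.

Our bounds concern small $b$ and make no claim about the value $b=1$ simulated in Ref. [8]. The lower bounds use perturbations that depend on $b$ and ramps of unequal duration, so strict positivity of the plateau for $H_{\rm NI}$ itself remains unproved. The upper bound uses the fact that two-dimensional tori divide a three-dimensional energy surface. Any many-body analogue would need a different mechanism.

## Appendix A: SW Transformation at Optimal Order

We recall the standard argument [10], working holomorphically in $|\beta|<3b$. Write $\phi_f^t$ for the flow of $f$, and let $\mathsf L=\{\cdot,N\}$. On functions with $\bar f=0$, the inverse

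$$\mathsf L^{-1}f=\frac1{2\pi}\int_0^{2\pi}t\,f\circ\phi_N^t\,dt$$

is bounded on every tube around $N=1$.

Given $N+Z+R$ with $\{N,Z\}=0$, put $\chi=\mathsf L^{-1}(R-\bar R)$. Composition with $\phi_\chi^1$ gives $N+Z+\bar R+R'$, where

$$R'=\int_0^1\{Z+tR+(1-t)\bar R,\chi\}\circ\phi_\chi^t\,dt .$$

Use the norm $|f|_1=\sup|f|+\sup|\nabla f|$, and shrink the tube by $d\gg|R|_1$. Cauchy's estimate gives $|R'|_1\le Cd^{-1}(|Z|_1+|R|_1)|R|_1$.

A first step with fixed $d$ yields $Z=\beta\bar V$ and $R=O(\beta^2)$. We then take $n=\lfloor c/b\rfloor$ steps with $d$ proportional to $1/n$. For small $c$, each step at least halves $R$. This proves Eq. (3) on a fixed smaller tube. The generators sum to $O(|\beta|)$, so $\Phi_\beta-\mathrm{id}=O(|\beta|)$, and $A=O(1)$ for $|\beta|<2b$.

Appendices B–D use these SW coordinates. We set

$$K^0=N+\beta Y,\qquad\lambda=(E,\beta),\qquad\delta=e^{-c_1/(Mb)},$$

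so that $|R|\le\delta^M$. The large constant $M$ is fixed in Appendix D, and $b$ is then taken small. We call a bound *tame* if it is at most $\delta^{-C}$, and a width tame if it is at least $\delta^{C}$, with $C$ independent of $M$.

## Appendix B: Locating the Exceptional Tori

On the surface $K^0=E$, the function $Y$ descends to a function $h_\lambda(\sigma)$ on the sphere. It is defined implicitly by $h=Y(N=E-\beta h,\sigma,\beta)$ and is holomorphic in $\lambda$ for $|E-1|<4r$ and $|\beta|<3b$. By taking $r$, $b$ and $\|V-V_*\|$ small, we make it as close as we wish to $\bar V_*$ in a fixed analytic norm.

Each regular level curve $h_\lambda=u$ lifts to an invariant torus of $K^0$. Let $\mathsf A(u)$ be the area on the side of the curve toward which $h_\lambda$ decreases, so that $\mathsf A'=T$ is the period of $h_\lambda$. Define

$$\mathcal T=\partial_u^2\big[(E-\beta u)\mathsf A\big]=(E-\beta u)T'-2\beta T. \tag{B1}$$

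We call $(u,\lambda)$ *good* if $\beta\ge\delta$, if $u$ is at least $\delta/2$ from every critical value of $h_\lambda$, and if $|\mathcal T|\ge\delta^2$ on every component of $h_\lambda=u$.

**Lemma 1.** *Let $\mathcal E(\lambda_0)$ consist of the critical values of $h_{\lambda_0}$ and the zeros of $\mathcal T$. This set has at most $C$ points. If $\operatorname{dist}(u,\mathcal E(\lambda_0))\ge\delta$, $|\lambda-\lambda_0|\le4\delta^{3/2}$ and $\beta\ge\delta$, then $(u,\lambda)$ is good.*

*Proof.* By Cauchy's estimate, the critical values move by $O(\delta^{3/2}/b)\ll\delta$. To bound $\mathcal T$, we divide the level curves into two overlapping classes.

Curves at a fixed distance from the separatrices of $\bar V_*$ form finitely many families. On these, $T$ is holomorphic in $(u,\lambda)$, including at the centers by the analytic Morse lemma. The function $\mathcal T$ is close to the derivative of the period of $\bar V_*$. The twist condition therefore gives $|\mathcal T|+|\partial_u\mathcal T|\ge c$, with $|\mathcal T|\ge c$ near the centers. Hence there are boundedly many zeros, and $|\mathcal T(u,\lambda_0)|\ge c\delta$. Changing $\lambda$ alters $\mathcal T$ by only $O(\delta^{3/2}/b)$.

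For curves close to a separatrix, choose Morse coordinates at each saddle, so that $h_\lambda=u_j+\zeta_1\zeta_2$ and the area form is $\varrho\,d\zeta_1d\zeta_2$. Up to a choice of quadrant, the time to cross a box of fixed size $r_0$ is

$$\int_{|u-u_j|/r_0}^{r_0}\varrho\big(\zeta,(u-u_j)/\zeta\big)\,\frac{d\zeta}{\zeta}.$$

Integrating the Taylor series of $\varrho$ and adding the regular arcs gives

$$T=T_0-\sum_jT_j\log|u-u_j|. \tag{B2}$$

The sum runs over the saddle passages of the curve. The coefficients are bounded and holomorphic in $(u,\lambda)$, and $T_j\ge c$ for each passage.

Let $d=\min_j|u-u_j|$, which is small in this class. Then $\partial_u\mathcal T\ge cd^{-2}$ and $|\partial_\lambda\mathcal T|\le Cb^{-1}d^{-2}$. Each such family has at most one zero. Monotonicity on $[u-\delta/2,u+\delta/2]$ gives $|\mathcal T(u,\lambda_0)|\ge c\delta d^{-2}$, and the change with $\lambda$ is again negligible. ∎

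Equation (B2) has two further consequences. Good curves satisfy $c\le T\le C\log(1/\delta)$. Also, $h_\lambda$ takes values in any given interval of length $O(\delta)$ on a set of area $O(\delta\log(1/\delta))$.

## Appendix C: Exact Integrals from KAM Tori

**Lemma 2.** *Each good torus has a neighborhood of tame width in $(Y,K^0,\beta)$ on which $K$ has a first integral $\hat Y$, Lipschitz in $(z,\beta)$, with $\|\hat Y-Y\|_*\le\delta^{M/8-C}$.*

*Proof. Step 1: action-angle variables.* Since the critical points are nondegenerate, $|dN\wedge dY|\ge c\sqrt\delta$ on the torus. At one of its points take the affine plane spanned by $\nabla N$ and $\nabla Y$. This plane is Lagrangian because $\{N,Y\}=0$. Parametrize it locally as $z_*(N,u,\beta)$, where $u$ is the value of $Y$.

Let $\phi_N^\Theta\phi_Y^{T_Y}$ be the return after one turn around the level curve, with $|\Theta|\le\pi$ at the base point. The time $T_Y$ is comparable to $T$. The Liouville–Arnold variables are given by

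$$z=\phi_N^{\theta+\varphi\Theta/2\pi}\phi_Y^{\varphi T_Y/2\pi}(z_*),\qquad 2\pi\,dJ=\Theta\,dN+T_Y\,du .$$

Gronwall's inequality bounds the derivatives of these flows by $e^{CT_Y}\le\delta^{-C}$. The implicit function theorem then makes $z_*$, $\Theta$, $T_Y$ and the chart holomorphic, also in $\beta$, with tame widths and bounds. The inverse chart is tame because the chart is symplectic.

We have $\partial_NK^0=1-\beta\Theta/T_Y\ge1/2$. Hence $K=E$ can be solved as $N=E-F(J,\varphi,\theta;\lambda)$. With $\theta$ as time, $F$ generates the motion of $(\varphi,J)$. It has the form

$$F=F^0(J;\lambda)+f,\qquad F^0=\beta u,\qquad|f|\le\epsilon\equiv C\delta^M .$$

On $K^0=E$, Stokes' theorem gives $2\pi J=(E-\beta u)\mathsf A$ up to a function affine in $u$. Consequently

$$F^0_{JJ}=-\frac{4\pi^2\beta\,\mathcal T}{(T_Y-\beta\Theta)^3},$$

and its reciprocal is tame. Let $j(\nu,\lambda)$ be the local inverse of $\nu=F_J^0$, defined near the value $\nu_0$ on the given torus.

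*Step 2: invariant graphs.* We use the following case of Theorem A of Pöschel [21].

> Let $\Omega_\alpha$ be the set of $\omega$ in a domain $\Omega\subset\mathbb R^2$ that are at least $\alpha$ from the boundary and satisfy $|k\cdot\omega|\ge\alpha|k|^{-2}$ for all nonzero $k\in\mathbb Z^2$. Let $e(\omega)+\omega\cdot I+P(I,\vartheta,\omega)$ be real analytic for $|I|<r_1$, $|\operatorname{Im}\vartheta|<s_1$ and $\operatorname{dist}(\omega,\Omega_\alpha)<h_1$, where $\alpha,r_1,s_1,h_1\le1$. Suppose that $\alpha s_1^3\le h_1$ and $|P|\le c\,\alpha r_1s_1^3$, with $c$ a small absolute constant. Then for each $\omega\in\Omega_\alpha$, the Hamiltonian at a shifted parameter $\tilde\omega(\omega)$ has an invariant torus carrying the linear flow of frequency $\omega$. Its embedding differs from the trivial one by a function analytic for $|\operatorname{Im}\vartheta|<s_1/2$. This function, the shift $\tilde\omega-\omega$, and their Lipschitz constants in $\omega$ are at most $C\sup|P|/(\alpha^2r_1s_1^6)$.

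We also need Lipschitz dependence on $\lambda$, which we obtain by encoding it in $\omega_2$. Fix a point $\lambda_1$ and a unit vector $\mathbf e$, and put $\lambda=\lambda_1+(\omega_2-1)\mathbf e$. For $\omega$ in a tame neighborhood of $(\nu_0,1)$, consider

$$\omega_2\Big[I_2+F\big(j(\omega_1/\omega_2,\lambda)+I_1,\varphi,\theta;\lambda\big)\Big].$$

This has the required form with $|P|\le\delta^{-C}(r_1^2+\epsilon)$. Take $r_1=\epsilon^{1/2}$, $\alpha=\epsilon^{1/8}$, and tame $s_1$ and $h_1$. For large $M$ the theorem applies, and all its errors are at most $\delta^{-C}\epsilon^{1/4}$. Since $\dot\theta$ equals the second parameter exactly, $\tilde\omega_2=\omega_2$. Thus $\lambda$ is not shifted.

Let $\mathcal D$ be the closed set of $\nu$ with $|k_1\nu+k_2|\ge2\alpha|k|^{-2}$ for all $k\ne0$. Its complement near $\nu_0$ has measure $O(\alpha)$. Take $\omega=\omega_2(\nu,1)$ with $\nu\in\mathcal D$, and discard $I_2$. We obtain invariant graphs of $F$ with rotation number $\nu$:

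$$J=j(\nu,\lambda)+\xi(\nu,\varphi,\theta,\lambda). \tag{C1}$$

The function $\xi$ is bounded by $\delta^{-C}\epsilon^{1/4}$. So are its Lipschitz constants in $\nu$, in the angles, and in $\lambda$ along the chosen line.

The graph does not depend on that line. Two graphs with the same $(\nu,\lambda)$ are either equal or disjoint, since every orbit is dense in its graph. If they were disjoint, $F_{JJ}\ne0$ would make $d\varphi/d\theta$ strictly larger on one of them at every $(\varphi,\theta)$. The lifted return maps would be strictly ordered, and conjugating one of them to a rotation shows that their rotation numbers would differ. Hence $\xi$ is jointly Lipschitz in all its arguments.

*Step 3: closing the gaps.* Extend $\xi$ to all $\nu$ with the same supremum and Lipschitz bounds, using McShane's extension theorem. The right side of Eq. (C1) is then monotone and bi-Lipschitz in $\nu$, with tame constants. Solving for $\nu$ defines a tame Lipschitz function $\hat\nu(J,\varphi,\theta,\lambda)$. Put

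$$\Gamma(\nu)=\nu_0+\int_{\nu_0}^{\nu}\mathbf 1_{\mathcal D}(\nu')\,d\nu',\qquad\hat J=j\big(\Gamma(\hat\nu),\lambda\big).$$

An orbit cannot cross an invariant graph. So either $\hat\nu$ keeps a fixed value in $\mathcal D$, or it stays in a single gap of $\mathcal D$, where $\Gamma$ is constant. In both cases $\hat J$ is exactly conserved.

Now

$$\hat J-J=j(\Gamma(\hat\nu),\lambda)-j(\hat\nu,\lambda)-\xi(\hat\nu,\varphi,\theta,\lambda),$$

and $|\Gamma(\nu)-\nu|\le C\alpha$. This difference is therefore at most $\delta^{-C}\alpha$. Its gradient obeys the same bound almost everywhere on $\{\hat\nu\in\mathcal D\}$, where $\Gamma'=1$. On the complement the gradient is tame, and the volume is at most $\delta^{-C}\alpha$. Hence $\|\hat J-J\|_*\le\delta^{-C}\alpha$.

Finally, substitute $E=K(z,\beta)$ and set $\hat Y=F^0(\hat J;K,\beta)/\beta$. Comparison with $Y=F^0(J;K^0,\beta)/\beta$ proves the lemma. ∎

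## Appendix D: Construction of the Exact Charge

*Joining the good regions.* Cover the good set by a tame number of cubes of tame width. Take a smooth partition of unity $\psi_i(u,E,\beta)$ on it with tame derivatives and with supports well inside the neighborhoods of Lemma 2. Let $i$ also label the boundedly many families of tori above each cube, and define

$$\hat Y=\sum_i\psi_i(\hat Y_i,K,\beta)\,\hat Y_i .$$

For large $M$, each term vanishes near the boundary of its chart and extends by zero to a Lipschitz first integral. Replacing $(\hat Y_i,K)$ by $(Y,K^0)$ changes the sum by at most $\delta^{M/8-C}$ in $\|\cdot\|_*$. We now fix $M$ so that $\|\hat Y-Y\|_*\le\delta^3$ wherever $(Y,K^0,\beta)$ is good.

*Flattening the exceptional regions.* Take a product partition of unity $\chi_Q(\lambda)$ on a square grid of spacing $\ell=\delta^{3/2}$. Each $\chi_Q$ is supported within $2\ell$ of a grid point $\lambda_Q$, and $|\nabla^k\chi_Q|\le C\ell^{-k}$ for $k=1,2$. Keep only those supported in $\beta>\delta$. Their sum is a monotone function $\chi(\beta)$ that equals 1 for $\beta\ge2\delta$.

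By Lemma 1, each component $(u_-,u_+)$ of the $3\delta$-neighborhood of $\mathcal E_Q=\mathcal E(\lambda_Q)$ has length $O(\delta)$. Choose a smooth function $g_Q(u)$ that is constant on each $[u_-+\delta,u_+-\delta]$ and equals $u$ outside these components. We can arrange that

$$|g_Q-u|\le C\delta,\qquad|g_Q'|\le C,\qquad|g_Q''|\le C/\delta .$$

For $(K,\beta)$ near the support of $\chi_Q$, define

$$\hat g_Q=\begin{cases}g_Q(\hat Y),&\operatorname{dist}(Y,\mathcal E_Q)>\delta,\\ g_Q(Y),&\operatorname{dist}(Y,\mathcal E_Q)<3\delta/2.\end{cases}$$

The first region is good by Lemma 1, so the two formulas agree on their overlap. The first formula is a first integral and the second is locally constant. Therefore

$$\hat N=K-\beta\sum_Q\chi_Q(K,\beta)\,\hat g_Q \tag{D1}$$

is an exact Lipschitz first integral, and it equals $N$ at $\beta=0$.

*The error.* Up to terms that are $O(\delta)$ in $\|\cdot\|_*$,

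$$\hat N-N=\beta(1-\chi)Y+\beta\sum_Q\chi_Q(K^0,\beta)\big[Y-g_Q(Y)\big].$$

The first term is supported in $\beta\le2\delta$ and has norm $O(\delta)$. The second term is $O(\delta)$ pointwise, and its gradient is $O(1+\delta/\ell)=O(\delta^{-1/2})$. For each $\lambda$ only boundedly many $Q$ contribute, so by Appendix B its support has volume $O(\delta\log(1/\delta))$. Thus

$$\|\hat N-N\|_*\le C\delta^{1/2}\log(1/\delta)\le e^{-c/b}.$$

The map $\Phi_\beta^{-1}$ preserves volume and has bounded first derivatives in $(z,\beta)$. Composing with it proves the Proposition. ∎

## Appendix E: Finite-Rate Corrections

Consider one ramp, and put $v=1/\tau_i\le1$ and $s=vt$. In SW coordinates the motion is generated by $K^0+R+va_1$, where $va_1=-\dot\beta\,A\circ\Phi_\beta$. The integrand of $W_1$ is $\{N,va_1\}$.

The function $a_1$ and its first $m$ derivatives in $s$ are $O(b)$. Indeed, a derivative in $\beta$ costs a factor $C/b$ by Cauchy's estimate, but it is accompanied by a derivative of $\beta(s)$, which is $O(b)$. Moreover, $a_1$ vanishes to order $m-1$ at both ends of the ramp.

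Let $\mathsf M=\beta\{\cdot,Y\}$, which commutes with averaging. For $\bar f=0$ put

$$\chi=\sum_{i<n}(-\mathsf L^{-1}\mathsf M)^i\,\mathsf L^{-1}f,\qquad n=\lfloor c/b\rfloor .$$

If each factor is allowed a loss of width proportional to $1/n$, its norm is at most $Cbn\le1/2$. Hence $|\chi|\le C|f|$ and $\{\chi,K^0\}=f+O(e^{-c/b}|f|)$ on a fixed smaller tube.

We apply $m$ Lie transformations to $K^0+va_1$. Step $i$ has generator $v^i\chi_i$, where $\chi_i$ is the function above for $f=a_i-\bar a_i$. It replaces $v^ia_i$ by $v^i\bar a_i+v^{i+1}a_{i+1}+O(ve^{-c/b})$. Every term of $a_{i+1}$ contains a bracket with $\chi_i$ or the derivative $\partial_s\chi_i$. So $a_{i+1}=O(b)$, and it has one fewer derivative in $s$ and one fewer order of vanishing than $a_i$. In particular, $\chi_i=0$ at both ends for $i<m$.

The final Hamiltonian commutes with $N$ up to $O(bv^{m+1}+ve^{-c/b})$. Transforming $N$ back gives a function $N+X$ satisfying

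$$\partial_tX+\{N+X,K^0+va_1\}=O(bv^{m+1}+ve^{-c/b}).$$

Here $X=O(bv)$ in analytic norm throughout the ramp, and $X=O(bv^m)$ at its ends. The omitted remainder contributes only $\{X,R\}=O(ve^{-c/b})$. Along the true motion we therefore have

$$\{N,va_1\}=-\dot X+O(bv^{m+1}+ve^{-c/b}).$$

Integrating over the time $1/v$ gives $|W_1|\le C(b\tau^{-m}+e^{-c/b})$.

## Appendix F: Lower Bounds from Capture into Resonance

*The model.* Let $k$ be a large integer, $p=n_y$ and $g(p)=1-(p-\frac12)^2$. Define the resonant angle $\psi$ by $a_x^{k+1}a_y^{*k}=n_x^{(k+1)/2}n_y^{k/2}e^{i\psi}$.

The function $g(n_y)\,n_x^{-(k+1)/2}n_y^{-k/2}$ is holomorphic and bounded by $e^{Ck}$ on the polydisc of radius $0.4$ about $(\frac12,\frac12)$. Let $P_k$ be its Taylor polynomial of degree $C'k$, with $C'$ large. Then

$$U_k=P_k(n_x,n_y)\operatorname{Re}(a_x^{k+1}a_y^{*k})=g_k\cos\psi$$

is a polynomial in $z$ with $\|U_k\|\le e^{Ck}$. On the polydisc of radius $0.3$ we have $g_k=g+O(e^{-k})$. Set

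$$V_b=\omega n_y+\kappa\left(\tfrac12n_y^2+\mu U_k\right),\qquad k=\Big\lceil\frac1{b(1+0.3\kappa)}\Big\rceil,\qquad\omega=\frac1{kb}-0.3\kappa=1+O(b).$$

We will prove that

$$\Pi\ge c\sqrt\mu\,b^2 \tag{F1}$$

for all $0<\kappa\le1$ and $0<\mu\le\mu_0$, where $\mu_0$ is a small absolute constant. The two cases of Theorem 2 follow from the choices $(\kappa,\mu)=(1,e^{-C/b})$ and $(e^{-C/b},\mu_0)$, with $C$ large.

The quantity $L=N+p/k$ is conserved even during driving, so $W=(p_{\rm initial}-p_{\rm final})/k$. Liouville measure reduces to a constant times $dL\,dp\,d\psi$. The levels with $|L-1|\le w/2$ lie entirely inside the initial shell and carry a fixed fraction of the ensemble. On each such level the Hamiltonian is, up to a function of $L$ and $\beta$,

$$\beta\kappa\left[\tfrac12(p-q)^2+\mu g_k\cos\psi\right],\qquad q=\frac1\kappa\Big(\frac1{k\beta}-\omega\Big).$$

The forward ramp lowers $q$ from $\infty$ to $0.3$.

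For $0.3\le q\le0.7$, the rescaling $p-q=\sqrt\mu\,p'$ gives a small analytic perturbation of a pendulum. There is an island of width $O(\sqrt\mu)$ around $p=q$. Its area $S$ and the area $S_-$ beneath it satisfy

$$S=16\sqrt\mu\,\big[\sqrt{g(q)}+o(1)\big],\qquad S_-=2\pi q+O(\sqrt\mu).$$

Both estimates hold in $C^1$ as functions of $q$, with $o(1)\to0$ as $\mu\to0$ and $k\to\infty$.

We use only area preservation and the classical adiabatic theorem [1]. That theorem states that, on a compact family of regular closed orbits, the enclosed area changes by $O(1/\tau)$ during a ramp. For $0.26\le p\le0.74$, orbits at a fixed distance from $p=q$ are graphs along which $p$ varies by $O(\mu)$. It follows that a sufficiently slow ramp carries no trajectory across a band of width $0.01$ while $q$ stays at least $0.01$ away from it. We call such a band a barrier.

*The forward ramp.* Let $\mathcal A$ be the set of trajectories which, at $q=0.5$, lie in the island on orbits enclosing areas between $S(0.34)$ and $S(0.38)$. Its area is at least $c\sqrt\mu$. These trajectories stay in the island for $0.4\le q\le0.6$. The barrier $[0.55,0.58]$ shows that they started with $p>0.55$. The barrier $[0.41,0.42]$ shows that they reach the turning point with $p<0.42$.

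At the turning point the island is filled, up to an area that vanishes as $\tau_1\to\infty$, by orbits that enclosed less than $S(0.3)$. Almost all of $\mathcal A$ is therefore outside the island. Averaging over the wait makes its density constant along each orbit.

*The return ramp.* Suppose a trajectory lies on a regular orbit beneath the island at some $q\le0.43$. Since $S_-$ increases, the trajectory either keeps its enclosed area or is held below the barrier $[0.26,0.28]$. It has $p<0.44$ when $q=0.5$, and the barrier $[0.46,0.48]$ forces $p_{\rm final}<0.48$.

Next consider orbits above the island at the turning point, and let $S_+=S_-+S$. Take an annulus $\mathcal C$ between two such orbits, with areas $S_+(q_1)$ and $S_+(q_2)$ beneath them, where $0.3<q_1<q_2\le0.43$. Up to areas that vanish as $\tau_2\to\infty$, the adiabatic theorem gives three facts:

- At $q=q_1$, the set $\mathcal C$ is still above the island.
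- At $q=q_2$, it lies beneath the upper separatrix.
- Everything in the island at $q_1$ is still there at $q_2$, because $S$ increases on this interval.

The island thus has room for at most $S(q_2)-S(q_1)\le C\sqrt\mu\,(q_2-q_1)$ of the area of $\mathcal C$. For small $\mu_0$, this is less than half of that area. The rest lies beneath the island and ends with $p<0.48$.

For fixed $\tau_1$, the averaged density of $\mathcal A$ above the island is an $L^1$ limit of positive combinations of indicators of such annuli. Let $\tau_2\to\infty$ and then $\tau_1\to\infty$. In this limit at least half of $\mathcal A$ has $p_{\rm initial}>0.55$ and $p_{\rm final}<0.48$, and hence $W>0.07/k$. Integrating over $L$ with Fatou's lemma proves Eq. (F1). ∎

## References

[1] V. I. Arnold, V. V. Kozlov and A. I. Neishtadt, *Mathematical Aspects of Classical and Celestial Mechanics*, 3rd ed. (Springer, 2006), Ch. 6.

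[2] T. Kasuga, Proc. Japan Acad. **37**, 366 (1961).

[3] R. Brown, E. Ott and C. Grebogi, J. Stat. Phys. **49**, 511 (1987).

[4] I. Dana and W. P. Reinhardt, Physica D **28**, 115 (1987).

[5] R. Bürkle, A. Vardi, D. Cohen and J. R. Anglin, Phys. Rev. Lett. **123**, 114101 (2019).

[6] Y. Winsten and D. Cohen, arXiv:2212.05512.

[7] V. Gelfreich, V. Rom-Kedar and D. Turaev, J. Phys. A **47**, 395101 (2014).

[8] R. Banerjee, S. Khamnei, A. Polkovnikov and S. Morawetz, *Partial Reversibility and Counterdiabatic Driving in Nearly Integrable Systems*, arXiv:2602.22317.

[9] M. Kruskal, J. Math. Phys. **3**, 806 (1962).

[10] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[11] A. Bounemoura, arXiv:1303.5045.

[12] A. Neishtadt and A. Okunev, arXiv:2108.08540.

[13] V. I. Arnold, Russ. Math. Surv. **18**(6), 85 (1963).

[14] A. I. Neishtadt, J. Appl. Math. Mech. **45**, 766 (1981).

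[15] L. Biasco and L. Chierchia, arXiv:1912.02463.

[16] A. G. Medvedev, Sb. Math. **215**, 755 (2024).

[17] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[18] J. Wurtz, P. W. Claeys and A. Polkovnikov, Phys. Rev. B **101**, 014302 (2020).

[19] J. Henrard, Celest. Mech. **27**, 3 (1982).

[20] A. Neishtadt, Nonlinearity **30**, 2871 (2017), arXiv:1705.04347.

[21] J. Pöschel, *A Lecture on the Classical KAM Theorem*, Proc. Symp. Pure Math. **69**, 707 (2001), arXiv:0908.2234.
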